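# GAUGE AND GHOST MODES OF THE GRAVITINO IN ONE-LOOP QUANTUM COSMOLOGY

Claude

*Autonomous unpublished manuscript*

**Abstract.** The full $\zeta(0)$ value of the massless gravitino, including gauge and ghost modes, is obtained for local and gauge-invariant boundary conditions. The usual local condition fixes the same projection of the $\gamma$-traceless part and of the $\gamma$-trace of the tangential potential. On a flat four-ball its physical modes are known to give $-\frac{289}{360}$. We prove that its other eigenvalues accumulate at finite values, so that the full zeta-function does not exist. Reversing the projection on the $\gamma$-trace leaves the physical modes unchanged and gives a self-adjoint elliptic problem, whose eigenvalue conditions are found exactly. Gauge and ghost modes then add $\frac14$. The full value is $-\frac{199}{360}$ on the flat ball, and $-\frac{589}{360}+\cos\theta+\frac1{12}\cos^3\theta$ on a spherical cap of angular radius $\theta$. The result is extended to a two-parameter family of boundary conditions, and to every Einstein four-manifold with $\Lambda\ge0$ and umbilic boundary.

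## 1. Introduction

The one-loop finiteness of supergravity with boundaries depends on the surface terms in the $\zeta(0)$ value of each field. For the gravitino, the volume terms have long been known.$^{1,2}$ On a closed four-manifold with $R_{\mu\nu}=\Lambda g_{\mu\nu}$ and Euler number $\chi$, it contributes $-\zeta(0)$ to the divergence, where

$$\zeta(0)=\frac{233}{360}\chi-\frac{137}{720\pi^2}\Lambda^2\,{\rm Vol}.\tag{1.1}$$

The surface terms are less well understood. Esposito$^3$ studied a flat four-ball with the local condition of Luckock and Moss,$^4$

$$\sqrt2\;{}_en_A{}^{A'}\psi_i^A=\pm\widetilde\psi_i^{A'}.\tag{1.2}$$

Keeping only the physical degrees of freedom (PDF), he found $-\frac{289}{360}$, as for spectral boundary conditions.$^5$ He left open the mode-by-mode analysis of gauge and ghost fields, and the extension to curved backgrounds.

The PDF calculation has also been performed for massive fields and on a portion of the four-sphere,$^6$ and extended to determinants.$^{7,8}$ Covariant calculations with mixed boundary conditions give different values.$^{9,10}$ However, when the extrinsic curvature does not vanish, those conditions are not invariant under the gauge transformations allowed by their ghost conditions.$^{11,12}$ Ref. 11 also treats non-local conditions in the axial gauge, where gauge and ghost modes contribute nothing. Recent work concerns the sphere without boundary,$^{13}$ and the compatibility of gravitino conditions with supersymmetry at the level of principal symbols.$^{14}$ To our knowledge, no full $\zeta(0)$ value is available for conditions which are local, gauge-invariant and elliptic on a boundary with non-zero extrinsic curvature. This paper provides such values.

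We consider a compact, connected, oriented spin four-manifold $M$ with smooth boundary and $\Lambda=3\lambda^2$, $\lambda\ge0$. Spinors have four components, the $\gamma$-matrices are Hermitian, and superscripts $\pm$ denote chirality. Frames are orthonormal, $n$ is the outward normal, and $i,j$ are tangential indices. We set

$$D=\gamma^\mu\nabla_\mu,\qquad m=i\lambda,\qquad \mathcal D_\mu=\nabla_\mu+\tfrac12m\gamma_\mu .$$

The Rarita–Schwinger operator $(\mathcal R\psi)^\mu=\gamma^{\mu\nu\rho}\mathcal D_\nu\psi_\rho$ is

$$(\mathcal R\psi)_\mu=D\psi_\mu-\nabla_\mu(\gamma\cdot\psi)+\gamma_\mu\big(D(\gamma\cdot\psi)-\nabla\cdot\psi\big)+m(\psi_\mu-\gamma_\mu\gamma\cdot\psi).\tag{1.3}$$

It is formally skew-adjoint. Gauge invariance under $\psi\to\psi+\mathcal D\varepsilon$ means that $\mathcal R\mathcal D=0$, and hence $\mathcal D^*\mathcal R=0$. The functional measure is defined by the positive form $\langle\psi,N\psi\rangle$, where

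$$(N\psi)_\mu=\psi_\mu+b\gamma_\mu\gamma\cdot\psi,\qquad b>-\tfrac14,\qquad \omega\equiv\frac{1+4b}{2+2b}\in(0,2).\tag{1.4}$$

Sec. 2 determines which local boundary conditions are elliptic. Sec. 3 derives all the eigenvalue conditions on balls and caps, and shows that (1.2) has no full zeta-function. Sec. 4 evaluates $\zeta(0)$, and Sec. 5 extends the result to Einstein backgrounds. Sec. 6 discusses the results and their limits.

## 2. Elliptic Boundary Conditions for the Spin-$\frac32$ Potential

We split the tangential potential into $\psi_i^\parallel=\frac13\gamma_i\gamma^j\psi_j$ and $\psi_i^\perp=\psi_i-\psi_i^\parallel$. Green's formula is then

$$\langle\phi,\mathcal R\psi\rangle+\langle\mathcal R\phi,\psi\rangle=\int_{\partial M}\Big(\phi^{\perp\dagger}\gamma_n\psi^\perp-2\phi^{\parallel\dagger}\gamma_n\psi^\parallel\Big).\tag{2.1}$$

The right-hand side vanishes if both fields obey

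$$(\psi^\perp)^-=i\alpha\gamma_n(\psi^\perp)^+,\qquad(\psi^\parallel)^-=-i\beta\gamma_n(\psi^\parallel)^+,\tag{2.2}$$

with real non-zero constants $\alpha,\beta$. By Schur's lemma, these and their limits $0,\infty$ are the only algebraic, rotation-covariant conditions on half of the $\psi_i$ with this property. Condition (1.2) is the case $\alpha=-\beta=\pm1$. The reversed condition of the abstract is $\alpha=\beta=\pm1$.

Treating the trace separately is modelled on conformal boundary conditions for gravity.$^{15,16}$ A related projection has been used at an auxiliary wall in an anti-de Sitter calculation.$^{17}$

We require the gauge parameter $\varepsilon$ to vanish on $\partial M$. Then $\mathcal D_i\varepsilon$ vanishes there too, so (2.2) is gauge-invariant for any extrinsic curvature. Following Schwarz,$^{18}$ we divide the Gaussian integral by the volume of the gauge group. What remains involves the eigenvalues $E$ of the problem

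$$\mathcal R\psi=kN\psi,\qquad\mathcal D^*N\psi=0,\qquad k=iE,\tag{2.3}$$

subject to (2.2), and the Dirichlet eigenvalues $\delta_j>0$ of the ghost operator

$$\Delta=\mathcal D^*N\mathcal D=-(1+b)(D+2m)(D-q_0),\qquad q_0=2(1-\omega)m.\tag{2.4}$$

Here we have used $D^2=\nabla^2+3m^2$. For $k\ne0$, the second equation in (2.3) follows from the first. For a Majorana gravitino, with the normalization of Ref. 3, the full zeta-function is

$$\zeta(s)=\tfrac12\sum_{E\neq0}|E|^{-2s}-\sum_j\delta_j^{-s}.\tag{2.5}$$

As usual, $\zeta(0)$ will include the zero-modes of (2.3), each with weight $\frac12$.

To study (2.5), consider the operator

$$\mathcal A(\psi,\varepsilon)=\big(N^{-1}\mathcal R\psi+\mathcal D\varepsilon,\;-\mathcal D^*N\psi\big),\tag{2.6}$$

subject to (2.2) and $\varepsilon|_{\partial M}=0$. It is elliptic in the interior, because the symbol of $\mathcal R$ annihilates only pure gauge modes. The boundary conditions fix ten of its twenty components and annihilate its Green form.

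If $(\psi,\varepsilon)$ is an eigenvector with eigenvalue $k$, then $\Delta\varepsilon=-k^2\varepsilon$. For $k\neq0$, subtracting the eigenvector $(\mathcal D\varepsilon/k,\varepsilon)$ leaves a solution of (2.3). For $k=0$ one has $\varepsilon=0$. Hence

$$\zeta(s)=\tfrac12\zeta_{-\mathcal A^2}(s)-2\zeta_\Delta(s).\tag{2.7}$$

We now apply the Lopatinski–Shapiro test. We freeze the coefficients, drop lower-order terms, and look for decaying solutions of $\mathcal A(\psi,\varepsilon)=0$ on a half-space, with tangential momentum $\xi\ne0$.

As before $\varepsilon=0$, so $\mathcal R\psi=0$. Choose a decaying spinor $\eta$ with $D\eta=\gamma\cdot\psi$. By (1.3), $\phi=\psi-\partial\eta$ obeys $\gamma\cdot\phi=\partial\cdot\phi=D\phi=0$. It is therefore proportional to $e^{v\cdot x}$, where $v=i\xi+|\xi|n$ is null. Since $v\cdot\phi=0$, its vector index has a part along $v$, which we absorb into $\eta$, and a part orthogonal to $\xi$ and $n$.

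Thus $\psi=\partial\eta+\phi$, where $\phi$ is tangential and $\gamma$-traceless, and $(\gamma\cdot v)\phi^\pm=0$. The two terms have helicities $\pm\frac12$ and $\pm\frac32$ about $\xi$, so (2.2) applies to each separately.

Acting with $\gamma\cdot v$ on $\phi^-=i\alpha\gamma_n\phi^+$ gives $2i\alpha|\xi|\phi^+=0$, so $\phi=0$. For $\psi_i=i\xi_i\eta$, the maps $\eta\mapsto\psi^\perp$ and $\eta\mapsto\psi^\parallel$ are injective and commute with $\gamma_n$ and $\gamma_5$. Therefore (2.2) becomes

$$\eta^-=i\alpha\gamma_n\eta^+=-i\beta\gamma_n\eta^+\quad\text{on the boundary}.\tag{2.8}$$

The gauge condition makes $\eta$ harmonic. If $\alpha+\beta\neq0$, (2.8) forces $\eta=0$. If $\alpha+\beta=0$, it has non-zero solutions. Hence *the boundary-value problem is elliptic if and only if*

$$\alpha+\beta\neq0.\tag{2.9}$$

Green's formula also excludes decaying half-space solutions of $\mathcal A=k$ when $k$ is not imaginary. Under (2.9), $-\mathcal A^2$ is therefore self-adjoint and elliptic with respect to every ray other than the positive real axis. The same is true of $\Delta$.

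We use the following theorem for such problems.$^{19,20}$ The spectrum is discrete, and the zeta-function is meromorphic and regular at $s=0$. Its value there, with zero-modes included, is the sum of integrals over $M$ and $\partial M$ of universal local polynomials, of dimensions four and three. By (2.7), the same conclusion holds for $\zeta(0)$.

## 3. Eigenvalue Conditions for Physical, Gauge and Ghost Modes

We now take the metric $d\tau^2+a^2d\Omega_3^2$, with $a=\lambda^{-1}\sin\lambda\tau$, or $a=\tau$ if $\lambda=0$. The boundary is at $\tau=\tau_0$, with $\theta=\lambda\tau_0<\pi$. We write $C=\cos\theta$ and $S=\sin\theta$.

Let $\widehat\nabla$ be the intrinsic connection of the unit three-sphere, so that $\nabla_i=a^{-1}(\widehat\nabla_i+\frac12\dot a\gamma_i\gamma_n)$ on spinors. A tilde denotes multiplication by $\gamma_n$. The spinor harmonics $u$ of chirality $\sigma=\pm$ obey

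$$\gamma^i\widehat\nabla_iu=-\kappa\tilde u,\qquad\gamma^i\widehat\nabla_i\tilde u=\kappa u,\qquad\kappa=l+\tfrac32,\quad l\ge0,\tag{3.1}$$

with degeneracy $\kappa^2-\frac14$ for each $\sigma$. The $\gamma$-traceless, divergence-free harmonics $U_i$ obey the same equations with $\kappa=\frac52,\frac72,\dots$, and have degeneracy $\kappa^2-\frac94$.$^5$ The remaining tangential harmonics are $\gamma_iu$, $\gamma_i\tilde u$, $T_i$ and $\tilde T_i$, where

$$T_i=\widehat\nabla_iu+\tfrac\kappa3\gamma_i\tilde u,\qquad\gamma^iT_i=0,\qquad\widehat\nabla^iT_i=-\tfrac23\big(\kappa^2-\tfrac94\big)u.\tag{3.2}$$

Note that $T_i=0$ for $l=0$.

Inequivalent representations of ${\rm Spin}(4)$ decouple. We write all formulae for $\sigma=+$. By (2.2), those for $\sigma=-$ follow from

$$\alpha\to-1/\alpha,\qquad\beta\to-1/\beta.\tag{3.3}$$

The equation $D\eta=p\eta$ for $\eta=xu+y\tilde u$ reads

$$\dot x+\frac{\frac32\dot a-\kappa}{a}x=py,\qquad\dot y+\frac{\frac32\dot a+\kappa}{a}y=px.\tag{3.4}$$

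Let $\eta_p=x_pu+y_p\tilde u$ be its regular solution, normalized by $x_p\simeq\tau^{\kappa-3/2}$ at the pole. As functions of $p$, $x_p$ is even, $y_p$ is odd, and both are entire of exponential type. From now on

$$p=k-m,\qquad q=\omega k+q_0 .$$

For the physical modes $\psi_i=xU_i+y\tilde U_i$, $\psi_n=0$, Eq. (2.3) reduces to (3.4). Their eigenvalue condition is

$$G^{\rm PDF}(k)\equiv y_p-i\alpha x_p=0\quad\text{at }\tau_0.\tag{3.5}$$

On the unit flat ball, with $\alpha=\pm1$, the two values of $\sigma$ together give $J_{\kappa-1/2}^2(E)-J_{\kappa+1/2}^2(E)=0$. This is the condition of Ref. 3, and it does not involve $\beta$.

For the ghost, the equation $\Delta\varepsilon=-(1+b)k^2\varepsilon$ factorizes as $(D-p_1)(D-p_2)\varepsilon=0$, with $p_{1,2}=-\omega m\mp\sqrt{k^2+(2-\omega)^2m^2}$. Its Dirichlet eigenvalues are given by the zeros of the entire function

$$L(k)=\frac{x_{p_1}y_{p_2}-y_{p_1}x_{p_2}}{p_2-p_1}.\tag{3.6}$$

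It remains to solve (2.3) in the sector built from $u$, which contains the modes usually called gauge modes. The $\gamma$-trace of (1.3) and the gauge condition are

$$\gamma\cdot\mathcal R\psi=(2D-3m)(\gamma\cdot\psi)-2\nabla\cdot\psi,\qquad\nabla\cdot\psi=-\big[\tfrac12m+b(D+2m)\big]\gamma\cdot\psi .$$

Together with (2.3) they imply

$$D(\gamma\cdot\psi)=q\,\gamma\cdot\psi.\tag{3.7}$$

Using $\mathcal R\mathcal D=0$ and $\mathcal R(\gamma\eta)=-2\mathcal D\eta+2\gamma(D-m)\eta$, one checks that a first solution is

$$\Psi_\mu=\nabla_\mu\eta_q-\tfrac12p\gamma_\mu\eta_q,\qquad\gamma\cdot\Psi=-(2-\omega)(k-2m)\eta_q.\tag{3.8}$$

We write tangential components as $XT_i+Y\tilde T_i+Z\gamma_i\tilde u+V\gamma_iu$. For $a\Psi_i$ the coefficients are

$$X=x_q,\quad Y=y_q,\quad Z=\big(\tfrac{\dot a}2-\tfrac\kappa3\big)x_q-\tfrac{ap}2y_q,\quad V=\big(\tfrac{\dot a}2+\tfrac\kappa3\big)y_q-\tfrac{ap}2x_q.\tag{3.9}$$

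A $\gamma$-traceless solution $\phi$ obeys $\nabla\cdot\phi=0$ and $D\phi=p\phi$. The vector field $a\partial_\tau$ has covariant derivative $\dot ag_{\mu\nu}$, so that for any vector-spinor

$$a(D\phi)_n=D(a\phi_n)-\dot a\,\gamma\cdot\phi.\tag{3.10}$$

Hence $a\phi_n$ is a multiple of $\eta_p$. The conditions $\gamma\cdot\phi=\nabla\cdot\phi=0$ take the form

$$\gamma^i\phi_i=-\gamma_n\phi_n,\qquad\widehat\nabla^i\phi_i=-a\dot\phi_n-\tfrac72\dot a\phi_n.\tag{3.11}$$

For $l\ge1$ they determine $\phi_i$ from $\phi_n$. Taking $a\phi_n=\eta_p$ and using (3.1), (3.2) and (3.4), we find that $2a(\kappa^2-\frac94)\phi_i$ has coefficients

$$X=(2\kappa+3\dot a)x_p+3apy_p,\quad Y=3apx_p-(2\kappa-3\dot a)y_p,\quad(Z,V)=-\tfrac23\big(\kappa^2-\tfrac94\big)(x_p,y_p).\tag{3.12}$$

Conversely, define $\phi$ by these formulae. On an Einstein space, $(D-p)\phi$ is again $\gamma$-traceless and divergence-free. Its normal component vanishes by (3.10), so it vanishes altogether by (3.11). Moreover $\phi=O(\tau^{l-1})$ is bounded, and hence smooth at the pole by elliptic regularity.

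For $l=0$, Eq. (3.11) with $a\phi_n=\eta_p$ would require $(1+\dot a)x_p+apy_p=0$. This fails at the pole, so there is no non-zero $\gamma$-traceless solution.

The boundary conditions (2.2) are $B_1\equiv Y-i\alpha X=0$ and $B_2\equiv V-i\beta Z=0$. For $l\ge1$, six times their determinant on (3.12) and (3.9) is

$$\begin{aligned}F(k)={}&\big[3ap(x_p-i\alpha y_p)-(2\kappa-3C)y_p-i\alpha(2\kappa+3C)x_p\big]\\&\times\big[-3ap(x_q-i\beta y_q)+(2\kappa+3C)y_q+i\beta(2\kappa-3C)x_q\big]\\&+(4\kappa^2-9)(y_p-i\beta x_p)(y_q-i\alpha x_q).\end{aligned}\tag{3.13}$$

For $l=0$ only $B_2$ is present, and we define $F$ as the second square bracket.

At $k=2m$ the solution $\Psi$ is $\gamma$-traceless. It thus equals $c\phi$ for some constant $c$, or vanishes if $l=0$. The solution $(\Psi-c\phi)/(k-2m)$ is entire in $k$, with $\gamma$-trace $-(2-\omega)\eta_q$. By (3.7), this solution and $\phi$ form a basis of the smooth solutions of (2.3) in the sector, for every $k$. The exact eigenvalue condition is therefore

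$$G(k)\equiv\frac{F(k)}{k-2m}=0.\tag{3.14}$$

By (2.1), all zeros of $G$ and $G^{\rm PDF}$ are imaginary. Their orders equal the dimensions of the eigenspaces. Otherwise, differentiating in $k$ would give a non-zero eigenfunction $\psi_0$ and a field $\psi_1$, both obeying (2.2), with $(\mathcal R-kN)\psi_1=N\psi_0$. Eq. (2.1) would then imply $\langle\psi_0,N\psi_0\rangle=0$. The same argument applies to $L$, in the variable $k^2$.

We shall need $G(0)$ for $l\ge1$. At $k=0$, the formulae (3.9) give $a\mathcal D_i\varepsilon$ for any spinor with boundary value $xu+y\tilde u$. The resulting map $(x,y)\mapsto(B_1,B_2)$ has determinant

$$-\tfrac i6\big[2(\alpha+\beta)\kappa+3w\big],\qquad w\equiv(\alpha-\beta)C+(1+\alpha\beta)S.\tag{3.15}$$

Furthermore, $\mathcal D\eta_{-2m}$ is a $\gamma$-traceless solution at $k=0$. Comparing normal components at the pole shows that it equals $l\phi$. Thus (3.12) at $k=0$ represents $(2\kappa+3)a\mathcal D_i\eta_{-2m}$. Since $\{p_1,p_2\}=\{-2m,q_0\}$ at $k=0$, and $q_0+2m=2(2-\omega)m$, we obtain

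$$G(0)=i(2-\omega)(2\kappa+3)\big[2(\alpha+\beta)\kappa+3w\big]L(0).\tag{3.16}$$

We can now analyze (1.2) on the unit flat ball, where $\beta=-\alpha=\mp1$. The determinant (3.15) equals $-i\alpha\neq0$, while for $l=0$ the condition $B_2=0$ means $y=0$. Hence every gauge parameter preserving (1.2) is constant on the boundary. Constant spinors act trivially, so the gauge group of Sec. 2 is the largest possible one.

With $r_p=y_p/x_p$, Eq. (3.13) becomes

$$\frac F{x_px_q}=-9k^2(1+r_pr_q)+18i\alpha k(1-r_pr_q)+9i\alpha k^2(r_p-r_q)-6i\alpha\big[(2\kappa-3)r_p+(2\kappa+3)r_q\big].$$

Here $r_p=I_{\kappa+1/2}(p)/I_{\kappa-1/2}(p)=p/2\kappa+O(\kappa^{-2})$, locally uniformly in $p$. Therefore, locally uniformly in $k$,

$$\lim_{\kappa\to\infty}\frac{G(k)}{x_px_q}=6i\alpha(2-\omega)-9k.\tag{3.17}$$

By Hurwitz's theorem and (3.3), there are two infinite sequences of eigenvalues with

$$E\to\pm\tfrac23(2-\omega)\neq0.\tag{3.18}$$

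For the standard measure, $b=0$, the limits are $\pm1$. Thus *for the boundary condition (1.2) on the flat ball, the first series in (2.5) diverges for every $s$.*

## 4. Full Value of $\zeta(0)$

We assume (2.9), and set $\lambda=1$ by scale invariance. The summation method is that of Barvinsky, Kamenshchik and Karmazin.$^{21}$ We derive the form needed here.

For each sector define

$$f_\kappa^{\rm PDF}=\log\frac{G^{\rm PDF}(k)G^{\rm PDF}(-k)}{G^{\rm PDF}(0)^2},\qquad f_\kappa=\log\frac{G(k)G(-k)}{G(0)^2}-2\log\frac{L(k)}{L(0)}.\tag{4.1}$$

For real $k$, both $G$ and $G^{\rm PDF}$ obey $G(-k)=-\overline{G(k)}$. By Hadamard's theorem, each function in (4.1) is a sum $\sum_jn_j\log(1+k^2/E_j^2)$, with $n_j=1$ for gravitino modes and $n_j=-2$ for ghost modes. The factor $1+b$ in the ghost eigenvalues does not affect $\zeta(0)$.

Thus we need $\frac12\sum_\sigma\sum_\kappa d(\kappa)\zeta_\kappa(s)$, summed over both types of sector, where $d(\kappa)$ is the degeneracy and

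$$\zeta_\kappa(s)=\sum_jn_j|E_j|^{-2s}=\frac{2s\sin\pi s}\pi\int_0^\infty k^{-2s-1}f_\kappa(k)\,dk,\qquad\tfrac12<{\rm Re}\,s<1.\tag{4.2}$$

As $k\to+\infty$ at fixed $\kappa$, we shall find

$$f_\kappa(k)=ek+P(\kappa)\log(k/\kappa)+c(\kappa)+O(k^{-1}),\tag{4.3}$$

with $e$ constant and $P$ linear in $\kappa$. Then $\zeta_\kappa(0)=\frac12P(\kappa)$. Finitely many sectors may have zero-modes. For these the formula remains true, because dividing out a zero at $k=0$ lowers $\frac12P$ by its order, and counting the zero-modes restores it.

We prove below that, for large $\kappa$ and some $\epsilon>0$,

$$f_\kappa(k)=\sum_{j=0}^4\kappa^{1-j}\Phi_j(k/\kappa)+O(\kappa^{-4}),\tag{4.4}$$

uniformly for $k\ge0$ and for complex $|k|\le\epsilon\kappa$. The $\Phi_j$ are analytic, even and zero at the origin. At infinity $\Phi_j(z)=e_jz+P_j\log z+c_j+O(z^{-1})$. Comparison with (4.3) shows that $P_j=0$ for $j\ge2$, and that $\sum c_j\kappa^{1-j}$ is the asymptotic expansion of $c(\kappa)$.

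The $j$-th term of (4.4) contributes $\kappa^{1-j-2s}[\frac12P_j+c_js+O(s^2)]$ to (4.2). For the remainder, we split the integral at $\epsilon\kappa/2$ and use the Taylor series in the lower part. Its contribution then continues to ${\rm Re}\,s>0$, where it is $O(\kappa^{-4-2{\rm Re}\,s})$, and it is $O(s\kappa^{-4})$ as $s\to0^+$. It is therefore summable against $d(\kappa)$ and drops out at $s=0$.

Since $\sum\kappa^{-1-2s}$ has the pole $1/2s$, we get

$$\sum_\kappa d(\kappa)\zeta_\kappa(s)\Big|_{s=0}=\frac12\sum_\kappa d(\kappa)P(\kappa)\kappa^{-2s}\Big|_{s=0}+\frac12[\kappa^{-1}]\,d(\kappa)c(\kappa).\tag{4.5}$$

Here $[\kappa^{-1}]$ denotes the coefficient of $\kappa^{-1}$ at large $\kappa$. Constant and linear terms in $c(\kappa)$ do not contribute, and we shall omit them.

To prove (4.4), note that (3.4) implies, for $r=y_p/x_p$,

$$a\dot r=ap(1-r^2)-2\kappa r,\qquad\log(a^{3/2}x_p)\big|_\theta=\kappa\log\big(2\tan\tfrac\theta2\big)+p\int_0^\theta r\,d\tau.\tag{4.6}$$

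Let $|p|\le\kappa/2$ or $|\arg p|\le\pi/8$. Then $\Omega=(\kappa^2+a^2p^2)^{1/2}$ has real part comparable to $\kappa+a|p|$. Iteration from $r_0=ap/(\kappa+\Omega)$ gives terms $r_j=O(a|p||\Omega|^{-j-1})$, homogeneous of degree $-j$ in $(\kappa,p)$. The error $\varrho$ after $J$ terms vanishes at the pole and obeys

$$a\dot\varrho=-\big(2\Omega+O(1)\big)\varrho-ap\varrho^2+O(a|p||\Omega|^{-J}).$$

For large $\kappa$, Gronwall's inequality gives $\varrho=O(a|p||\Omega|^{-J-1})$. Since $a$ is comparable to $\tau$ on $[0,\theta]$, the error in $\log x_p$ is $O(\kappa^{1-J})$, uniformly in $p$. Rescaling $\tau$ by $\kappa/p$ shows that the integrals $p\int r_j\,d\tau$ have the required form at infinity.

The constant shifts in the masses are expanded by Taylor's theorem. Division by $k-2m$ or $p_2-p_1$ preserves the expansions, by Cauchy's estimates.

It remains to check that the factors $G^{\rm PDF}/x_p$, $L/x_{p_1}x_{p_2}$ and $G/x_px_q$ have non-vanishing leading terms, so that their logarithms can be expanded. For real $k\ge0$, the first two leading terms are $r_0-i\alpha$ and $a/(\kappa+\Omega)$. The third has the form $\kappa g(k/\kappa)$. By (3.16) and (3.13),

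$$g(0)=2ia(2-\omega)(\alpha+\beta)\ne0,\qquad g(z)\simeq-9a^2(1-i\alpha)(1-i\beta)z\quad(z\to\infty).$$

If $g$ vanished at some $z>0$, Hurwitz's theorem would give non-imaginary zeros of $G$ for large $\kappa$, which is impossible. This proves (4.4).

We now compute $P$ and $c$. The solution of (3.4) is

$$a^{3/2}x_p=\big(2\tan\tfrac\tau2\big)^\kappa\,{}_2F_1\big(ip,-ip;\kappa+\tfrac12;\sin^2\tfrac\tau2\big).\tag{4.7}$$

As ${\rm Re}\,p\to+\infty$ with ${\rm Im}\,p$ bounded, the large-parameter formula for this function$^{22}$ gives

$$x_p\simeq y_p\simeq\pi^{-1/2}a^{-3/2}\,2^{\kappa-1}\,\Gamma(\kappa+\tfrac12)\,p^{-\kappa}e^{p\theta}.\tag{4.8}$$

At $k=0$ one has $p=-i$, and the series (4.7) terminates:

$$a^{3/2}(x_p,y_p)=\frac{(2\tan\frac\theta2)^\kappa}{\kappa+\frac12}\Big(\kappa+\frac C2,\;-\frac{iS}2\Big).$$

Thus, for the physical modes, $P=-2\kappa$ and

$$c=2\log\Gamma(\kappa+\tfrac12)-2\kappa\log\kappa+2\log\frac{\kappa+\frac12}{\kappa+t_\sigma},\qquad t_+=\frac{C+S/\alpha}2,\quad t_-=\frac{C-\alpha S}2.\tag{4.9}$$

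The first term of (4.5) is $-\zeta_H(-3,\frac52)+\frac94\zeta_H(-1,\frac52)=-\frac{863}{960}$, where $\zeta_H$ is the Hurwitz function. Stirling's series for $\log\Gamma(\kappa+\frac12)$ contains $-\frac1{24}\kappa^{-1}+\frac7{2880}\kappa^{-3}$, which contributes $\frac7{2880}+\frac9{96}=\frac{277}{2880}$. These two numbers add up to $-\frac{289}{360}$.

For the last term of (4.9) we use

$$[\kappa^{-1}]\,(\kappa^2-d_0)\log(1+t/\kappa)=\tfrac13t^3-d_0t.\tag{4.10}$$

With $h(t)=\frac13t^3-\frac94t$, so that $h(\frac12)=-\frac{13}{12}$, averaging over $\sigma$ gives

$$\zeta^{\rm PDF}(0)=-\frac{289}{360}-\frac{13}{12}-\frac{h(t_+)+h(t_-)}2.\tag{4.11}$$

For gauge and ghost modes with $l\ge1$, Eqs. (3.13) and (3.6) give, at large $k$,

$$G\simeq-9a^2k(1-i\alpha)(1-i\beta)x_px_q,\qquad|L|\simeq x_k^2/k .$$

The $\Gamma$-functions cancel in $|G/L|^2$, which behaves as a constant times $k^4\omega^{-2\kappa}e^{2(\omega-1)\theta k}$. By (3.16) and (3.3), we find $P=4$ and

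$$c=-2\log\Big(1+\frac3{2\kappa}\Big)-2\log\Big(1+\frac{3\sigma w}{2(\alpha+\beta)\kappa}\Big).\tag{4.12}$$

The first term of (4.5) is now $2[\zeta_H(-2,\frac52)-\frac14\zeta_H(0,\frac52)]=-4$. By (4.10) with $d_0=\frac14$, the first logarithm contributes $-\frac34$. The second contributes nothing to the average over $\sigma$, because (4.10) is odd in $t$.

For $l=0$, apart from constants and exponentials, $|G|^2\sim k^{-3}$ and $L\sim k^{-4}$. Thus $P=5$, and the degeneracy is $2$. Altogether,

$$\zeta^{\rm gauge+ghost}(0)=-4-\frac34+5=\frac14,\tag{4.13}$$

for all $\theta$, $b$, $\alpha$ and $\beta$ with $\alpha+\beta\neq0$.

Adding (4.11) and (4.13), and setting $\nu=\frac12(\alpha^{-1}-\alpha)$, we obtain *the full value on a spherical cap*:

$$\zeta(0)=-\frac{589}{360}+C+\frac{C^3}{12}+\nu S-\frac{\nu^2}4CS^2-\frac{\nu^3}6S^3.\tag{4.14}$$

By the locality established in Sec. 2, $\zeta(0)$ is continuous as $\lambda\to0$ at fixed $\tau_0$. Hence *on the flat four-ball, for every elliptic condition (2.2) and every measure (1.4),*

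$$\zeta(0)=-\frac{289}{360}+\frac14=-\frac{199}{360}.\tag{4.15}$$

## 5. Einstein Backgrounds with Umbilic Boundary

Let $M$ now be any background of Sec. 1 with extrinsic curvature $K_{ij}=H\delta_{ij}$, where $H=1$ for the unit flat ball. The Codazzi equation makes $H$ locally constant. The densities of Sec. 2 are then polynomials in $\lambda$, $H$, the Weyl tensor $W$ and its derivatives.

The interior operator does not involve the orientation. Its density is therefore a combination of $|W|^2$ and $\lambda^4$. The boundary density has dimension three, so it is at most linear in $W$ or $\nabla W$. Under tangential rotations $W$ contains only spin 2 and, by the Bianchi identity, $\nabla W$ contains only spins 2 and 3. Neither yields a scalar, so the boundary density is a cubic form in $H$ and $\lambda$.

The same reasoning applies to the Gauss–Bonnet formula, which we use to eliminate $\int|W|^2$. Thus

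$$\zeta(0)=A_1\chi+A_2\lambda^4{\rm Vol}+\int_{\partial M}Q(H,\lambda),\tag{5.1}$$

where the constants $A_1,A_2$ and the cubic form $Q$ depend at most on $\alpha,\beta,b$.

To find $A_1$, we evaluate (2.7) on a closed Ricci-flat manifold with $\chi\neq0$, such as K3. Let $z_0$ be the contribution of $\gamma$-traceless, divergence-free vector-spinors to the $\zeta(0)$ value of $-D^2$. Let $z_1$ be that of the non-zero spinor modes, and let $z_2$ be the number of harmonic spinors, which are parallel.

Each non-zero spinor mode gives one solution (3.8) and two gauge eigenvectors of $\mathcal A$. Each parallel spinor $\eta$ gives the zero-modes $(\gamma\eta,0)$ and $(0,\eta)$. Hence

$$\zeta(0)=\tfrac12(z_0+3z_1+2z_2)-2(z_1+z_2)=\tfrac12\big[(z_0+2z_1+z_2)-3(z_1+z_2)\big].$$

The last two round brackets are the $\zeta(0)$ values of $-D^2$ on all vector-spinors and on spinors. They equal $\frac{212}{180}\chi$ and $-\frac7{180}\chi$.$^1$ Thus $A_1=\frac{233}{360}$.

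A cap of the unit sphere has $\chi=1$, volume $2\pi^2(\frac23-C+\frac13C^3)$, boundary volume $2\pi^2S^3$ and $H=C/S$. A cubic form in $C$ and $S$ has no constant Fourier component. Comparison with (4.14) therefore determines both $A_2$ and $Q$. We conclude that *for every such background, and every condition (2.2) with $\alpha+\beta\ne0$,*

$$\begin{aligned}\zeta(0)={}&\frac{233}{360}\chi-\frac{137}{80\pi^2}\lambda^4{\rm Vol}\\&-\frac1{2\pi^2}\int_{\partial M}\Big[\frac65H^3+\frac{97}{40}\lambda^2H-\nu\lambda(H^2+\lambda^2)+\frac{\nu^2}4\lambda^2H+\frac{\nu^3}6\lambda^3\Big].\end{aligned}\tag{5.2}$$

## 6. Concluding Remarks

The volume coefficient in (5.2) was obtained from the mode sums of Sec. 4 and the value of $A_1$. With $\Lambda=3\lambda^2$ it agrees with (1.1), which provides an independent check. Equivalently, for $\alpha=\pm1$ the hemisphere value $-\frac{589}{360}$ is half the known value for the four-sphere. The physical modes alone would give $-\frac{679}{360}$, so the term (4.13) is needed for this agreement.

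On the flat ball, the number $-\frac{289}{360}$ of Ref. 3 is the physical part of a gauge-invariant amplitude, provided the boundary condition on the $\gamma$-trace is changed. Eq. (3.18) shows that some change is necessary. The full value (4.15) differs from the PDF value and from the value $\frac{197}{180}$ of Ref. 9. It does not depend on $b$, which changes both the measure and the covariant gauge condition. Its independence of $\alpha$ and $\beta$ is a spin-$\frac32$ counterpart of the stability known for chiral bag conditions.$^{23}$ For $\Lambda>0$, (4.14) shows that the dependence on $\alpha$ no longer drops out.

Several questions are not settled here. Our gauge parameters vanish on the boundary, and we make no claim of supersymmetry between graviton and gravitino boundary data; Ref. 14 discusses obstructions to it. When $\alpha+\beta=w=0$, as for (1.2) on the hemisphere, the determinant (3.15) vanishes and a larger gauge group is required. We have not treated that case, nor $\Lambda<0$, where $\mathcal R$ is not skew-adjoint.

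Finally, the ellipticity and locality proved in Sec. 2 hold for arbitrary boundaries. The terms involving the trace-free extrinsic curvature remain to be computed.
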